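\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The blow-up set of explosive branching Brownian motions and super-Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We determine where a branching Brownian motion or a super-Brownian motion in $\R^d$ becomes infinite as it approaches its explosion time. For every explosive branching mechanism $\psi$, the blow-up set is almost surely a closed ball with a random centre and a deterministic radius $\rho\in[0,\infty]$, and we give a formula for $\rho$. It follows that the process explodes at a single point, on a ball of finite positive radius, or everywhere, according as $\liminf_{\lambda\to0}|\psi(\lambda)|/(\lambda\log^2\lambda)$ is infinite, finite and positive, or zero. No regularity of $\psi$ is assumed. For logarithmic mechanisms we also find the speed of explosion of every open set. In the critical case it depends on the distance to the centre through a $\cos^2$ profile.

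\section{Introduction and main results}

A branching population whose offspring law has a sufficiently heavy tail becomes infinite in finite time. The test that decides \textit{whether} this happens is classical; see Harris \cite[Chapter V]{Harris} and Grey \cite{Grey}, and Savits \cite{Savits} for particles moving in space. In this article we determine \textit{where} it happens when the individuals move as Brownian motions in $\R^d$, $d\ge1$.

We treat two measure-valued processes $X=(X_t)_{t\ge0}$ together. Each is described by a branching mechanism $\psi$ and an auxiliary function $\ell$.
\begin{itemize}
\item \textit{Branching Brownian motion.} Particles follow independent standard Brownian motions. At rate $\beta>0$, each is replaced on the spot by a random number $N\in\{0,1,\dots\}$ of children. Here $X_t$ is the point measure of the particles, and for $\lambda\in[0,1)$
\[
\psi(\lambda)=\beta\big(\E[(1-\lambda)^N]-1+\lambda\big),\qquad \ell(\lambda)=-\log(1-\lambda).
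\]
\item \textit{Super-Brownian motion.} Here $\ell(\lambda)=\lambda$ and, for $\lambda\ge0$,
\[
\psi(\lambda)=c_1\lambda+c_2\lambda^2+\int_0^\infty\big(e^{-\lambda z}-1+\lambda z\mathbf 1_{z\le1}\big)\nu(\dd z),
\]
with $c_1\in\R$, $c_2\ge0$ and $\int(1\wedge z^2)\nu(\dd z)<\infty$.
\end{itemize}
Under $\P_\mu$ the process starts from a finite measure $\mu\neq0$, which is a point measure in the first model. Let $Z_t=X_t(\R^d)$ be the total mass and $T$ its explosion time. One has $\P_\mu(T<\infty)>0$ exactly under the following condition, which is in force throughout:
\begin{center}
$\mathbb H$:\quad $\psi<0$ on some interval $(0,\lambda_0]$, and $\displaystyle\int_0^{\lambda_0}\frac{\dd\lambda}{|\psi(\lambda)|}<\infty$.
\end{center}
On $\{T<\infty\}$ we define the \textit{blow-up set}
\[
\Sigma:=\Big\{x\in\R^d:\ \sup_{t<T}X_t(O)=\infty\text{ for every neighbourhood $O$ of $x$}\Big\}.
\]

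Let us recall what is known. Explosive superprocesses go back to Watanabe \cite{Watanabe}, and a general construction is given by Zhang and Zhou \cite{ZZ}. In these works all infinite measures are identified with one cemetery state. On the genealogical side, Labb\'e \cite{Labbe} shows that a single ancestor asymptotically carries the whole population of an explosive continuous-state branching process. For Galton--Watson trees with a regularly varying mechanism of index in $(0,1)$, Harris, Johnston and Pardo \cite{HJP} describe the line of descent leading to explosion, and the size and genealogy of the population near $T$. These results concern the bulk of the population. They do not identify $\Sigma$, since a vanishing fraction of $Z_t$ may still tend to infinity.

The closest spatial result that we know is due to Mamin and Mytnik \cite[Section 3.1]{MM}. For $\psi(\lambda)=-\lambda^\alpha$, $\alpha\in(0,1)$, they deduce from an estimate of Aguirre and Escobedo \cite{AE} that the integrals of all nonzero nonnegative test functions take the value $\infty$ from the same time $T$ on. This leaves open which of these integrals actually diverge as $t\uparrow T$. To our knowledge, $\Sigma$ has not been determined for any $\psi$.

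The corresponding question for reaction-diffusion equations has a long history. For $\partial_tn=\Delta n+(1+n)\log^\gamma(1+n)$ and suitable data, blow-up occurs at a single point if $\gamma>2$, on a bounded region if $\gamma=2$, and everywhere if $1<\gamma<2$. See Lacey \cite{Lacey}, and Galaktionov and V\'azquez \cite{GV}, who obtain a $\cos^2$ profile for $\gamma=2$ from a Hamilton--Jacobi equation. We shall find the same three regimes for $X$. The deterministic results do not apply to it, because $X$ has infinite mean and can explode only through arbitrarily large jumps.

\medskip
Define
\begin{equation}\label{rho}
\rho:=\limsup_{c\to\infty}\int_0^{\lambda_0}\frac{c-\sqrt{(c^2+2\psi'(\lambda))_+}}{|\psi(\lambda)|}\,\dd\lambda\ \in[0,\infty].
\end{equation}
The integrand tends to $0$ uniformly on compact subsets of $(0,\lambda_0]$, so $\rho$ does not depend on $\lambda_0$. We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls, with $\bar B(x,0)=\{x\}$ and $\bar B(x,\infty)=\R^d$.

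\begin{thm}[Blow-up set]\label{thm:set}
There is a random point $\zeta\in\R^d$ such that, $\P_\mu$-almost surely on $\{T<\infty\}$,
\begin{enumerate}
\item $X_t/Z_t$ converges weakly to the Dirac mass at $\zeta$ as $t\uparrow T$;
\item $\lim_{t\uparrow T}X_t(O)=\infty$ for every open set $O$ that meets $\bar B(\zeta,\rho)$;
\item if $\rho<\infty$, then $\sup_{t<T}X_t\big(\R^d\setminus B(\zeta,\rho+\varepsilon)\big)<\infty$ for every $\varepsilon>0$.
\end{enumerate}
In particular $\Sigma=\bar B(\zeta,\rho)$. Given $T<\infty$, the point $\zeta$ is distributed as the position at time $T$ of an independent Brownian motion with initial law $\mu/\mu(\R^d)$.
\end{thm}

The type of explosion can be read from a simpler quantity than \eqref{rho}.

\begin{cor}\label{cor}
Let $\displaystyle\kappa:=\liminf_{\lambda\to0}\frac{|\psi(\lambda)|}{\lambda\log^2\lambda}\in[0,\infty]$. Then
\[
\kappa^{-1/2}\le\rho\le2\sqrt2\,\kappa^{-1/2},
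\]
and $\rho=\pi/\sqrt{2\kappa}$ if the lower limit is a limit. Hence, almost surely on $\{T<\infty\}$,
\begin{enumerate}
\item $\Sigma$ is a single point if and only if $\kappa=\infty$;
\item $\Sigma$ is a ball of finite positive radius if and only if $0<\kappa<\infty$;
\item $\Sigma=\R^d$ if and only if $\kappa=0$.
\end{enumerate}
\end{cor}

\begin{rmk}
\begin{enumerate}
\item Let $M(x)=\beta\E[N\wedge x]$ in the first model and $M(x)=\int_{(1,\infty)}(z\wedge x)\nu(\dd z)$ in the second. Up to a bounded term, $|\psi(\lambda)|/\lambda$ lies between $(1-1/e)M(1/\lambda)$ and $M(1/\lambda)$ near $0$. So the three cases are equally decided by $\liminf_{x\to\infty}M(x)/\log^2x$. The heaviest tails give the smallest blow-up set.
\item Take a branching Brownian motion with $\beta=1$ and $\P(N>n)\sim(\log n)^{\gamma-1}/n$, where $\gamma>1$. Then $|\psi(\lambda)|\sim\gamma^{-1}\lambda\log^\gamma(1/\lambda)$. It explodes at one point if $\gamma>2$ and everywhere if $\gamma<2$. For $\gamma=2$ it explodes on a ball of radius exactly $\pi$, in every dimension.
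\item For $\psi(\lambda)=-\lambda^\alpha$ we have $\kappa=\infty$. Thus in the setting of \cite{MM}, the mass of any closed set avoiding $\zeta$ stays bounded on $[0,T)$.
\end{enumerate}
\end{rmk}

Our second theorem compares the speeds of explosion at different places of $\Sigma$.

\begin{thm}[Local speeds of explosion]\label{thm:speed}
Assume that $\psi(\lambda)\sim-c_0\lambda\log^\gamma(1/\lambda)$ as $\lambda\to0$, with $c_0>0$ and $\gamma\in(1,2]$. Set $\Lambda(\delta):=(c_0(\gamma-1)\delta)^{-1/(\gamma-1)}$. For every nonempty open set $O$, the following limits hold in probability under $\P_\mu(\cdot\,|\,T<\infty)$ as $\delta\to0+$.
\begin{enumerate}
\item If $\gamma<2$, then $\log_+X_{T-\delta}(O)\big/\Lambda(\delta)\to1$.
\item If $\gamma=2$, then $\rho=\pi/\sqrt{2c_0}$ and
\[
\frac{\log_+X_{T-\delta}(O)}{\Lambda(\delta)}\to\cos^2\Big(\frac\pi2\min\Big\{1,\frac{\dist(\zeta,O)}{\rho}\Big\}\Big).
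\]
\end{enumerate}
\end{thm}

The proofs express the Laplace functional of $X_{T-\delta}$ through an integral along a Brownian path run backwards from $\zeta$. The size of this integral depends on how far a perturbation of the flat solution of the log-Laplace equation travels in a vanishing time. We show that this distance is the value of a variational problem, which we solve. Describing a reaction-diffusion front by a variational problem is an idea of Freidlin \cite{Freidlin}; see also Evans and Souganidis \cite{ES}. For general $\psi$ there is no scaling and no limit equation, so we construct barriers directly.

Section \ref{sec:prel} introduces the log-Laplace equation and the variational problem, and states three auxiliary propositions. These and the main results are proved in Section \ref{sec:proofs}. The two barriers are constructed in the Appendix.

\medskip
\noindent\textbf{Notation}: We write $\la\mu,f\ra=\int f\,\dd\mu$, $|\mu|=\mu(\R^d)$ and $\bar\mu=\mu/|\mu|$. We set $Z_t=\infty$ for $t\ge T$, and $\bar X_t=0$ when $Z_t\in\{0,\infty\}$. Under $\mathbf P_x$, $W$ is a Brownian motion started from $x$, and $(P_t)$ is its semigroup. Convergence in probability \textit{on an event} refers to the restriction of $\P_\mu$ to that event. If it holds on each of countably many events, it holds on their union.

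\section{Preliminaries}\label{sec:prel}

\subsection{The log-Laplace equation and its flat solution}

Let $(0,p)$ be the largest interval on which $\psi<0$. There $\psi$ is smooth and strictly convex, and $\psi'(0+)=-\infty$. The map $\lambda\mapsto\int_0^\lambda\dd y/|\psi(y)|$ is a bijection from $[0,p)$ onto $[0,\infty)$. Let $u$ be its inverse, and put
\[
a(t):=-\psi'(u(t)),\qquad\Gamma(t):=\ell(u(t)).
\]
Then $u'=-\psi(u)$ and $u''=au'$. The function $a$ is continuous and strictly decreasing, with $a(0+)=\infty$. We fix $r_0\in(0,1/3)$ such that $a>0$ on $(0,3r_0]$.

Let $f$ be uniformly continuous with values in a compact subset of $(0,p)$. The equation
\begin{equation}\label{pde}
\partial_tv=\tfrac12\Delta v-\psi(v),\qquad v(0,\cdot)=f,
\end{equation}
has a unique solution $v_t=v(t,\cdot)$ lying between the spatially constant solutions started from $\inf f$ and $\sup f$. It is smooth for $t>0$, and $v_t\to f$ uniformly as $t\to0$.

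We use the following standard facts about $X$; see \cite{INW,Savits} for the first model, and \cite{Watanabe} or \cite[Theorems 2.1 and 2.2]{ZZ} for the second. The process is Markov and weakly c\`adl\`ag on $[0,T)$. The zero measure is absorbing, and $Z_t\to\infty$ as $t\uparrow T$ on $\{T<\infty\}$. Up to the first explosion, a finite sum of independent copies is a copy started from the sum of the initial measures. Finally,
\begin{equation}\label{laplace}
\E_\mu\big[e^{-\la X_t,\ell(f)\ra};t<T\big]=e^{-\la\mu,\ell(v_t)\ra},\qquad\P_\mu(T>t)=e^{-|\mu|\Gamma(t)}.
\end{equation}
Differentiate the first identity with respect to $f$ in a bounded uniformly continuous direction $h$, and solve the linearisation of \eqref{pde} by the Feynman--Kac formula. This gives
\begin{multline}\label{first}
\E_\mu\big[\la X_t,\ell'(f)h\ra e^{-\la X_t,\ell(f)\ra};t<T\big]\\
=e^{-\la\mu,\ell(v_t)\ra}\int\mu(\dd x)\,\ell'(v_t(x))\,\mathbf E_x\Big[h(W_t)e^{-\int_0^t\psi'(v(s,W_{t-s}))\dd s}\Big].
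\end{multline}

We shall measure a solution by its advance in time over the flat solution. Let $\delta\in(0,r_0]$ and let $\theta_0:\R^d\to[0,r_0]$ be uniformly continuous. Write the solution of \eqref{pde} with $f=u(\delta+\theta_0)$ as
\[
v(s,x)=u\big(\delta+s+\theta(s,x)\big).
\]
We call $\theta$ the \textit{advance} associated with $(\delta,\theta_0)$. It satisfies $0\le\theta\le\sup\theta_0$ and
\begin{equation}\label{theta}
\partial_s\theta=\tfrac12\Delta\theta+\tfrac12a(\delta+s+\theta)|\nabla\theta|^2,\qquad\theta(0,\cdot)=\theta_0.
\end{equation}

The maximum principle is used in the following form. Let $w$ be bounded and continuous on $(0,r]\times\R^d$, with $w_+(s,\cdot)\to0$ uniformly as $s\to0$. Suppose that on $\{w>0\}$, except at finitely many times, $w$ is $C^{1,2}$ and $\partial_sw\le\frac12\Delta w+Cw$. Then $w\le0$.

\subsection{Descents and the radius $\rho$}

A \textit{descent} is a continuous, piecewise $C^1$, nonincreasing function $\vartheta:[0,r]\to[0,r_0]$, where $r\in(0,r_0]$. For $\delta\in[0,r_0]$, its \textit{length} is
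\[
\cL_\delta(\vartheta):=\int_0^r\sqrt{2a(\delta+s+\vartheta(s))\,|\vartheta'(s)|}\;\dd s.
\]
It increases to $\cL_0(\vartheta)$ as $\delta\downarrow0$. For $r\in(0,r_0]$ and $c>0$, set
\[
J_r(c):=\int_0^r\Big(c-\sqrt{(c^2-2a(s))_+}\Big)\dd s .
\]
The substitution $\lambda=u(s)$ in \eqref{rho} shows that $\rho=\limsup_{c\to\infty}J_r(c)$ for each $r$. We also record that
\begin{equation}\label{elem}
\min(c,y/c)\le c-\sqrt{(c^2-2y)_+}\le\min(c,2y/c)\quad\text{for }y\ge0.
\end{equation}

\begin{prop}\label{prop:var}
Let $\rho(r)$ be the supremum of $\cL_0(\vartheta)$ over all descents $\vartheta:[0,r]\to[0,r]$. Then $\rho(r)=\sup_{c>0}J_r(c)\ge\rho$, and $\rho(r)\to\rho$ as $r\to0$. Moreover, $\rho<\infty$ if and only if
\begin{equation}\label{A}
A:=\sup_{0<s\le3r_0}s^2a(s)<\infty.
\end{equation}
\end{prop}

\subsection{Limits at the explosion time}

The next statement is a spatial form of the Eve property of \cite{Labbe}. Its analogue at an extinction time is due to Tribe \cite{Tribe}; see also Donnelly and Kurtz \cite{DK}.

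\begin{prop}\label{prop:centre}
Almost surely on $\{T<\infty\}$, $\bar X_t$ converges weakly as $t\uparrow T$ to the Dirac mass at a point $\zeta$. The conditional law of $\zeta$ given $T$ is $\bar\mu P_T$.
\end{prop}

The following dichotomy turns estimates in probability into almost sure statements.

\begin{prop}\label{prop:dich}
Let $O$ be an open ball, or the complement of a closed ball, of finite positive radius. There is a continuous $b:\R^d\to[0,1]$ that vanishes outside $O$ and is bounded away from $0$ on every set at positive distance from $O^c$, and for which the following holds. Almost surely on $\{T<\infty\}$, either $\la X_t,b\ra\to\infty$ as $t\uparrow T$, or $\sup_{t<T}\la X_t,b\ra<\infty$.
\end{prop}

\section{Proofs of the main results}\label{sec:proofs}

We begin with the three propositions above. We then reduce the study of $X_{T-\delta}$ to that of the advance, and bound the advance by lengths of descents. Both theorems follow by choosing suitable descents.

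\subsection{Proofs of Propositions \ref{prop:var}, \ref{prop:centre} and \ref{prop:dich}}

\subsubsection{Proof of Proposition \ref{prop:var} (the longest descent)}

Let $\vartheta:[0,r]\to[0,r]$ be a descent that is not identically zero. Put $\tau(s)=s+\vartheta(s)$, so that $\tau'=1-|\vartheta'|$. Its minimum $\tau_*=\tau(s_*)$ lies in $(0,r]$. Set $c=\sqrt{2a(\tau_*)}$ and, for $y\in[\tau_*,2r]$,
\[
q(y)=\sqrt{c^2-2a(y)},\qquad j(y)=c-q(y)\in(0,c],\qquad G(y)=\int_{\tau_*}^yj(z)\,\dd z .
\]
Since $j(2c-j)=2a$, the inequality of arithmetic and geometric means gives the two bounds
\begin{equation}\label{amgm}
\sqrt{2a(\tau)|\vartheta'|}\le c-\tfrac12j(\tau)\tau',\qquad
\sqrt{2a(\tau)|\vartheta'|}\le c|\vartheta'|+\tfrac12j(\tau)\tau'.
\end{equation}
Equality holds when $|\vartheta'|=(c+q)/(c-q)$ and when $|\vartheta'|=(c-q)/(c+q)$, respectively. Integrate the first bound on $[0,s_*]$ and the second on $[s_*,r]$. As $G(\tau(0))\le G(r)$ and $G(\tau(r))\le G(r)+c\vartheta(r)$, we get
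\begin{equation}\label{upperJ}
\cL_0(\vartheta)\le c\tau_*-c\vartheta(r)+\tfrac12G(\tau(0))+\tfrac12G(\tau(r))\le c\tau_*+G(r)=J_r(c).
\end{equation}

Conversely, $J_r(c)=cr$ for $c\le c_r:=\sqrt{2a(r)}$. It therefore suffices to construct a descent of length $J_r(c)$ when $c$ maximises $J_r$ over some interval $[c_r,\bar c]$. Define $\tau_*\in(0,r]$ by $2a(\tau_*)=c^2$, and $q$ as above. We claim that
\begin{equation}\label{time}
\int_{\tau_*}^r\frac{c}{q(y)}\,\dd y\le r.
\end{equation}
This is trivial if $c=c_r$. Otherwise, for $c'\in(c_r,c)$, the inequality $J_r(c')\le J_r(c)$ reads
\[
\int_0^r\frac{\sqrt{(c^2-2a(y))_+}-\sqrt{(c'^2-2a(y))_+}}{c-c'}\,\dd y\le r,
\]
and Fatou's lemma gives \eqref{time} as $c'\uparrow c$.

Now let $\tau$ decrease from $r$ to $\tau_*$ with $\tau'=-2q(\tau)/(c-q(\tau))$, stay at $\tau_*$ for a while, and increase back to $r$ with $\tau'=2q(\tau)/(c+q(\tau))$. The first and last phases together last $\int_{\tau_*}^rc/q$. By \eqref{time}, the middle phase can be chosen so that the total duration is $r$. Then $\vartheta(s)=\tau(s)-s$ is a descent from $r$ to $0$. It achieves equality in the relevant bound of \eqref{amgm} at all times, and hence in \eqref{upperJ}.

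Thus $\rho(r)=\sup_cJ_r(c)\ge\rho$. For any $\bar c$ we have $\rho(r)\le\max\{\bar cr,\sup_{c\ge\bar c}J_{r_0}(c)\}$, which gives $\rho(r)\to\rho$. Finally, $J_{r_0}(\sqrt{2a(s)})\ge s\sqrt{2a(s)}$ for $s\le r_0$, so $A=\infty$ implies $\rho=\infty$. If $A<\infty$, then \eqref{elem} gives $J_r(c)\le\int_0^\infty\min\{c,2A/(cs^2)\}\dd s=2\sqrt{2A}$.\qed

\subsubsection{Proof of Proposition \ref{prop:centre} (the centre)}

Taking $f$ equal to a constant $\lambda\in(0,p)$ in \eqref{first} yields
\[
\E_\mu\big[\la X_t,h\ra e^{-\ell(\lambda)Z_t};t<T\big]=\la\bar\mu,P_th\ra\,\E_\mu\big[Z_te^{-\ell(\lambda)Z_t};t<T\big].
\]
By uniqueness of Laplace transforms,
\begin{equation}\label{neutral}
\E_\mu\big[\la\bar X_t,h\ra\,\big|\,Z_t\big]=\la\bar\mu,P_th\ra\quad\text{on }\{0<Z_t<\infty\}.
\end{equation}
Let $h\ge0$ be smooth with compact support. Then $P_t(1+h)\le e^{Ct}(1+h)$ for some $C$. By \eqref{neutral}, $e^{-Ct}\la\bar X_t,1+h\ra$ is a bounded right-continuous supermartingale, so almost surely it has left limits at all times. Using countably many $h$, we see that on $\{T<\infty\}$ the measure $\bar X_t$ converges vaguely, as $t\uparrow T$, to a subprobability measure $\Pi$.

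Given the past at a time $t<T$, the law of $T$ depends only on $Z_t$. So \eqref{neutral} implies $\E_\mu[\la\bar X_t,h\ra\,|\,T]=\la\bar\mu,P_th\ra$ on $\{t<T<\infty\}$. Apply this to the largest multiple $t$ of $1/n$ that is smaller than $T$, and let $n\to\infty$. We obtain
\begin{equation}\label{meanPi}
\E_\mu[\Pi\,|\,T]=\bar\mu P_T\quad\text{on }\{T<\infty\}.
\end{equation}
In particular $\Pi$ has mass one, and the convergence is weak.

It remains to show that $S(\Pi):=\iint(|x-y|\wedge1)\Pi(\dd x)\Pi(\dd y)$ vanishes. Fix $\eta>0$. Split $\mu$ into restrictions $\mu_0,\dots,\mu_k$ to disjoint sets, with $|\mu_0|\le\eta$ and with $\mu_i$ carried by a ball $B(x_i,\eta)$ for $i\ge1$. Realise $X$ as the sum of independent processes started from the $\mu_i$, with explosion times $T_i$ and limits $\Pi_i$. The laws of the $T_i$ have no finite atoms. Hence on $\{T<\infty\}$ exactly one $i$ has $T_i=T$, and then $\Pi=\Pi_i$.

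For $i\ge1$ we have $S(\Pi_i)\le2\int|x-x_i|\Pi_i(\dd x)$. By \eqref{meanPi}, the conditional mean of this bound given $T_0,\dots,T_k$ is at most $2\eta+2\sqrt{dT_i}$. Also $\P(T_0\le t)\le\eta\Gamma(t)$. Letting $\eta\to0$, we get for all $\mu$ and $t>0$
\[
\E_\mu[S(\Pi);T\le t]\le2\sqrt{dt}\;\P_\mu(T\le t).
\]
Apply the Markov property at the multiples of $t$ and sum. This gives $\E_\mu[S(\Pi);T<\infty]\le2\sqrt{dt}$ for every $t>0$. So $\Pi$ is a Dirac mass, and \eqref{meanPi} gives the law of its location.\qed

\subsubsection{Proof of Proposition \ref{prop:dich} (the dichotomy)}

Let the ball have centre $z$ and radius $R$. Put $q(x)=\pm(e^{-|x-z|^2}-e^{-R^2})$, with the sign for which $O=\{q>0\}$, and let $b=q_+^3$. On $O$ we have $\Delta b=6q|\nabla q|^2+3q^2\Delta q$, which is bounded, and is nonnegative where $q$ is small. Hence $\frac12\Delta b\ge-Cb$ on $\R^d$ for some $C$.

Choose $\lambda<(p\wedge1)/2$ such that $-\psi(y)\ge Cy$ on $[0,\lambda]$. Then $\varphi=\lambda b$ satisfies $\frac12\Delta\varphi-\psi(\varphi)\ge0$. For small $\eta>0$, let $v$ solve \eqref{pde} with $f=\varphi+\eta$. Since $v\ge\eta$, the function $w=\varphi-v$ satisfies $\partial_tw\le\frac12\Delta w+|\psi'(\eta)|w$ on $\{w>0\}$. So $v\ge\varphi$. Letting $\eta\to0$ in \eqref{laplace} shows that $e^{-\la X_t,\ell(\varphi)\ra}\mathbf 1_{t<T}$ is a supermartingale. It is bounded and right-continuous, so $\la X_t,\ell(\varphi)\ra$ converges in $[0,\infty]$ as $t\uparrow T$. We conclude because $\varphi\le\ell(\varphi)\le2\varphi$.\qed

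\subsection{The process seen from its explosion time}

\subsubsection{Reduction to an integral along a path}

Let $\delta_n\in(0,r_0]$ tend to $0$, and let $\theta_n$ be the advance associated with $(\delta_n,\theta_{n,0})$. For $t>0$ and a continuous path $\omega:[0,t]\to\R^d$, set
\[
I_n(t,\omega):=\int_0^t\Big[a(\delta_n+s)-a\big(\delta_n+s+\theta_n(s,\omega(s))\big)\Big]\dd s .
\]
The integrand is nonnegative. On $\{\delta_n<T<\infty\}$, define
\[
Y_n:=\big\la X_{T-\delta_n},\,\Gamma(\delta_n+\theta_{n,0})-\Gamma(\delta_n)\big\ra .
\]

\begin{lem}\label{lem:transfer}
Let $O$ be open.
\begin{enumerate}
\item If $I_n(t,\omega)\to\infty$ for all $t>0$ and all $\omega$ with $\omega(0)\in O$, then $Y_n\to\infty$ in probability on $\{T<\infty,\zeta\in O\}$.
\item If $\sup\theta_{n,0}\to0$ and $I_n(t,\omega)\to0$ for all such $t$ and $\omega$, then $Y_n\to0$ in probability on $\{T<\infty,\zeta\in O\}$.
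\end{enumerate}
\end{lem}

\begin{proof}
We combine the Markov property with the explicit law of $T$, as is done for the total mass in \cite[Section 3.4]{LFZ} and in \cite{HJP}. Let $F$ be a bounded continuous function of a time $t\ge0$ and a nonzero finite measure, vanishing for large $t$. We claim that for every $\delta>0$,
\begin{equation}\label{back}
\E_\mu\big[F(T-\delta,X_{T-\delta});\delta<T<\infty\big]=\Gamma'(\delta)\int_0^\infty\E_\mu\big[F(t,X_t)Z_te^{-\Gamma(\delta)Z_t};t<T\big]\dd t.
\end{equation}
Integrate both sides against a continuous function $\chi(\delta)$ with compact support in $(0,\infty)$. The left side becomes $\E_\mu[\int_0^TF(t,X_t)\chi(T-t)\dd t;T<\infty]$. So does the right side, by the Markov property and \eqref{laplace}. Hence \eqref{back} holds for almost every $\delta$. The right side is continuous in $\delta$. The left side is left-continuous, because $X$ is right-continuous and $T$ has no finite atoms. This proves the claim.

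Let $h\ge0$ be bounded and Lipschitz with $\{h>0\}=O$, and let $k\ge0$ be continuous with compact support. Put $f_n=u(\delta_n+\theta_{n,0})$, and let $v_n$ be the corresponding solution of \eqref{pde}. Use \eqref{back}, then \eqref{first} with $h/\ell'(f_n)$ in place of $h$, and then the identity $u'(\delta_n)=u'(\delta_n+t)\exp(-\int_0^ta(\delta_n+s)\dd s)$. The result is
\begin{multline}\label{key}
\E_\mu\big[k(T-\delta_n)\la\bar X_{T-\delta_n},h\ra e^{-Y_n};\delta_n<T<\infty\big]\\
=\int_0^\infty k(t)\,\dd t\int\mu(\dd x)\,\mathbf E_x\big[Q_n\,h(W_t)\,e^{-I_n(t,W_{t-\cdot})}\big],
\end{multline}
where
\[
Q_n=u'(\delta_n+t)\,e^{-\la\mu,\ell(v_n(t,\cdot))\ra}\,\ell'(v_n(t,x))\,\frac{\ell'(u(\delta_n))}{\ell'(f_n(W_t))}.
\]
As $v_n\le u(t+2r_0)<p$, the factor $Q_n$ is bounded uniformly for $t$ in the support of $k$. By Proposition \ref{prop:centre}, the left side of \eqref{key} equals $\E_\mu[k(T)h(\zeta)e^{-Y_n};\delta_n<T<\infty]+o(1)$.

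In the first case, the right side tends to $0$ by dominated convergence. In the second case $Q_n\to\Gamma'(t)e^{-|\mu|\Gamma(t)}$. The right side then tends to $\E_\mu[k(T)h(\zeta);T<\infty]$, by \eqref{laplace} and Proposition \ref{prop:centre}. Since $k$ is arbitrary, both assertions follow.
\end{proof}

\subsubsection{Local masses and lengths of descents}

The next two lemmas say that the advance travels as far as the longest descent, and no farther. Their proofs are given in the Appendix. In both, $\theta$ is the advance associated with $(\delta,\theta_0)$.

\begin{lem}[Lower barrier]\label{lem:lower}
Let $\vartheta$ be a descent on $[0,r]$, and suppose that $\theta_0\ge\vartheta(0)$ on $B(x_0,2\eta)$. Then
\[
\theta(r,x)\ge\vartheta(r)-\vartheta(0)\,\mathbf P_0(|W_r|\ge\eta)\quad\text{whenever }|x-x_0|\le\cL_\delta(\vartheta)+\eta.
\]
\end{lem}

\begin{lem}[Upper barrier]\label{lem:upper}
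Let $r,m\in(0,r_0]$ and $0\le R<R'<\infty$. Suppose that $\cL_\delta(\vartheta)\le R$ for every descent $\vartheta:[0,r]\to[0,m]$, and that $\theta_0\le m\mathbf 1_H$ for a closed half-space $H$. Then
\[
\theta(s,x)\le\exp\Big(-\frac{\dist(x,H)-R'}{Cs^{1/3}}\Big)\quad\text{for }0<s<r,\ x\in\R^d,
\]
where $C$ depends only on $R$ and $R'$.
\end{lem}

We now translate these bounds into statements about $X$. Let $\delta_n,m_n\in(0,r_0]$ with $\delta_n\to0$, and set
\begin{equation}\label{gn}
g_n:=\Gamma(\delta_n+m_n)-\Gamma(\delta_n).
\end{equation}

\begin{lem}\label{lem:in}
Let $R\in(0,\infty)$. Suppose that there are descents $\vartheta_n:[0,s_n]\to[0,m_n]$ with $s_n\to0$ such that, for large $n$, $\cL_{\delta_n}(\vartheta_n)\ge R$ and $y_n:=\vartheta_n(s_n)\ge s_n^2$. Suppose also that
\begin{equation}\label{gain}
\int_0^{y_n}a(\delta_n+s_n+y)\,\dd y\to\infty .
\end{equation}
Then for every open set $O$, $g_nX_{T-\delta_n}(O)\to\infty$ in probability on $\{T<\infty,\ \dist(\zeta,O)<R\}$.
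\end{lem}

\begin{proof}
It suffices to work on $\{T<\infty,\ \zeta\in B(x_0,R)\}$ for a fixed $x_0\in O$. Choose $\eta>0$ with $B(x_0,3\eta)\subset O$. Take a Lipschitz $\theta_{n,0}$ with $m_n\mathbf 1_{B(x_0,2\eta)}\le\theta_{n,0}\le m_n\mathbf 1_O$, so that $Y_n\le g_nX_{T-\delta_n}(O)$.

Since $\mathbf P_0(|W_{s_n}|\ge\eta)=o(s_n^2)$, Lemma \ref{lem:lower} gives $\theta_n(s_n,\cdot)\ge y_n/2$ on $B(x_0,R+\eta)$ for large $n$. Let $\omega:[0,t]\to\R^d$ start in $B(x_0,R)$. Choose $t_0\in(0,t\wedge r_0]$ such that $\omega$ stays in this ball on $[0,t_0]$ and $\mathbf P_0(|W_{t_0}|<\eta)\ge1/2$. By \eqref{theta}, $\theta_n$ is a supersolution of the heat equation up to time $r_0$. Hence $\theta_n(s,\omega(s))\ge y_n/4$ for $s\in[s_n,t_0]$, and
\begin{align*}
I_n(t,\omega)&\ge\int_{s_n}^{t_0}\big[a(\delta_n+s)-a(\delta_n+s+y_n/4)\big]\dd s\\
&=\int_0^{y_n/4}\big[a(\delta_n+s_n+y)-a(\delta_n+t_0+y)\big]\dd y\\
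&\ge\frac14\int_0^{y_n}a(\delta_n+s_n+y)\,\dd y-r_0a(t_0).
\end{align*}
This tends to infinity, and Lemma \ref{lem:transfer} applies.
\end{proof}

\begin{lem}\label{lem:out}
Suppose that $\rho<\infty$ and $m_n\to0$. Suppose that for some $r\in(0,r_0]$ and all large $n$, every descent $\vartheta:[0,r]\to[0,m_n]$ has $\cL_{\delta_n}(\vartheta)\le R$. Then for every $R'>R$,
\[
g_nX_{T-\delta_n}\big(\R^d\setminus B(\zeta,R')\big)\to0\quad\text{in probability on }\{T<\infty\}.
\]
\end{lem}

\begin{proof}
Let $H$ be a closed half-space and $H_\eta$ its closed $\eta$-neighbourhood. Take a Lipschitz $\theta_{n,0}$ with $m_n\mathbf 1_H\le\theta_{n,0}\le m_n\mathbf 1_{H_\eta}$, so that $Y_n\ge g_nX_{T-\delta_n}(H)$. Let $\omega:[0,t]\to\R^d$ satisfy $\dist(\omega(0),H)>R+3\eta$. By Lemma \ref{lem:upper}, for every small enough $t_0>0$ and all large $n$,
\[
\theta_n(s,\omega(s))\le e^{-\eta/(Cs^{1/3})}\le s^3\quad\text{for }0<s\le t_0.
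\]
The substitution $y=s+s^3$ shows that $\int_0^{t_0}(1+3s^2)a(\delta_n+s+s^3)\dd s\ge\int_0^{t_0}a(\delta_n+s)\dd s$. With \eqref{A}, this gives
\[
\int_0^{t_0}\big[a(\delta_n+s)-a(\delta_n+s+s^3)\big]\dd s\le3\int_0^{t_0}s^2a(\delta_n+s+s^3)\,\dd s\le3At_0 .
\]
The contribution of $[t_0,t]$ to $I_n(t,\omega)$ tends to $0$, because $\theta_n\le m_n\to0$ and $a$ is continuous. As $t_0$ is arbitrarily small, $I_n(t,\omega)\to0$. By Lemma \ref{lem:transfer}, and since $\eta$ is arbitrary, $g_nX_{T-\delta_n}(H)\to0$ in probability on $\{T<\infty,\ \dist(\zeta,H)>R\}$.

Now let $\varepsilon=(R'-R)/4$. There are finitely many unit vectors $e_i$ such that $|x|\ge R'$ implies $x\cdot e_i\ge R'-\varepsilon$ for some $i$. Fix $z\in\R^d$. On $\{|\zeta-z|<\varepsilon\}$, the half-spaces $\{x:(x-z)\cdot e_i\ge R'-2\varepsilon\}$ cover $\R^d\setminus B(\zeta,R')$ and are at distance greater than $R$ from $\zeta$. Countably many such events cover $\{T<\infty\}$.
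\end{proof}

\subsection{Proofs of Theorem \ref{thm:set} and Corollary \ref{cor}}

\subsubsection{Proof of Theorem \ref{thm:set} (blow-up set)}

The first assertion and the law of $\zeta$ are Proposition \ref{prop:centre}. We work on $\{T<\infty\}$.

\medskip
\noindent\textbf{Explosion inside the ball.} If $\rho=0$, the second assertion follows from the first. Let $\rho>0$ and $R\in(0,\rho)$. We check the hypotheses of Lemma \ref{lem:in} with $m_n=r_0$.

If $\rho=\infty$, Proposition \ref{prop:var} provides $r_n\to0$ with $r_n^2a(r_n)\to\infty$. Take $\delta_n=r_n/2$, $s_n=r_n/4$ and $\vartheta_n(s)=r_n/2-s$. Then $y_n=s_n$ and $\cL_{\delta_n}(\vartheta_n)=\frac14r_n\sqrt{2a(r_n)}\to\infty$. The integral in \eqref{gain} is at least $r_na(r_n)/4\to\infty$.

If $\rho<\infty$, fix $R'\in(R,\rho)$ and a sequence $r_n\to0$ in $(0,r_0]$. By Proposition \ref{prop:var}, there are descents $\vartheta_n:[0,r_n]\to[0,r_n]$ and numbers $\delta_n\in(0,r_n]$ with $\cL_{\delta_n}(\vartheta_n)>R'$. Stop $\vartheta_n$ at a time $s_n$ at which it has accumulated length $R$, and let $y_n=\vartheta_n(s_n)$. The Cauchy--Schwarz inequality, applied to the remaining part, gives
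\[
\frac{(R'-R)^2}{2r_n}\le\int_0^{y_n}a(\delta_n+s_n+y)\,\dd y\le\frac{Ay_n}{s_n^2}.
\]
Hence \eqref{gain} holds, and $y_n\ge s_n^2$ for large $n$.

The sequence $g_n$ is bounded and $R<\rho$ is arbitrary. So Lemma \ref{lem:in} shows that, almost surely, $\sup_{t<T}X_t(B)=\infty$ for every ball $B$ with rational centre and radius that meets $B(\zeta,\rho)$. An open set $O$ that meets $\bar B(\zeta,\rho)$ contains such a ball together with its double. Let $b$ be the function that Proposition \ref{prop:dich} attaches to the double. Then $\la X_t,b\ra$ is unbounded, so it tends to infinity, and so does $X_t(O)$.

\medskip
\noindent\textbf{Boundedness outside the ball.} Let $\rho<R<R'<\infty$, and choose $r$ with $\rho(r)\le R$. Put $\delta_n=r_0/n$ and $S_n=X_{T-\delta_n}(\R^d\setminus B(\zeta,R'))$. Suppose that $S_n\to\infty$ on an event of positive probability. If $g_n\to0$ slowly enough, then $g_nS_n\to\infty$ in probability on this event. For large $n$, define $m_n$ by \eqref{gn}, so that $m_n\to0$. Once $m_n\le r$, every descent $\vartheta:[0,r]\to[0,m_n]$ has $\cL_{\delta_n}(\vartheta)\le\rho(r)\le R$. This contradicts Lemma \ref{lem:out}.

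Therefore, almost surely, $\liminf_{t\uparrow T}X_t(\R^d\setminus B(\zeta,R'))<\infty$ for all $R'>\rho$. Given $\varepsilon>0$, choose a closed ball $B$ with rational centre and radius such that $B(\zeta,\rho+\varepsilon/3)\subset B\subset B(\zeta,\rho+2\varepsilon/3)$. Let $b$ be attached to $\R^d\setminus B$ by Proposition \ref{prop:dich}. Then $\la X_t,b\ra$ does not tend to infinity, so it is bounded. As $b$ is bounded away from $0$ outside $B(\zeta,\rho+\varepsilon)$, the third assertion follows.\qed

\subsubsection{Proof of Corollary \ref{cor} (the three regimes)}

Take $\lambda_0<1$ so small that $\psi'<0$ on $(0,\lambda_0]$. By convexity, $|\psi'(\lambda)|\le|\psi(\lambda)|/\lambda$ there.

Let $0<\kappa'<\kappa$, and decrease $\lambda_0$ so that $|\psi(\lambda)|\ge\kappa'\lambda\log^2\lambda$ on $(0,\lambda_0]$. By \eqref{elem} and the substitution $z=\log(1/\lambda)$, the integral in \eqref{rho} is at most
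\[
\int_0^\infty\min\Big\{\frac{c}{\kappa'z^2},\frac2c\Big\}\dd z=\frac{2\sqrt2}{\sqrt{\kappa'}}.
\]

Let now $\kappa<\kappa'<\infty$. Choose $\lambda_n=e^{-z_n}\to0$ with $|\psi(\lambda_n)|\le\kappa'\lambda_nz_n^2$, and take $c=\sqrt{\kappa'}z_n$. On $[\lambda_n,\lambda_0]$ we have $|\psi'|\le c^2$. By \eqref{elem}, the integral in \eqref{rho} is at least
\[
\frac1c\int_{\lambda_n}^{\lambda_0}\frac{|\psi'(\lambda)|}{|\psi(\lambda)|}\,\dd\lambda=\frac1c\log\frac{\psi(\lambda_0)}{\psi(\lambda_n)}\ge\frac{z_n-O(\log z_n)}{\sqrt{\kappa'}\,z_n}.
\]
This proves both bounds on $\rho$, and with them the exact formula when $\kappa\in\{0,\infty\}$.

If $|\psi(\lambda)|\sim c_0\lambda\log^\gamma(1/\lambda)$ with $\gamma>1$, the monotone density theorem \cite[Section 1.7.3]{BGT} gives $|\psi'(\lambda)|\sim c_0\log^\gamma(1/\lambda)$. With $\Lambda$ as in Theorem \ref{thm:speed}, the definition of $u$ then yields
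\begin{equation}\label{asymp}
\log(1/u(s))\sim\Lambda(s),\qquad a(s)\sim c_0\Lambda(s)^\gamma\qquad(s\to0).
\end{equation}
For $\gamma=2$ and $c_0=\kappa$, this reads $a(s)\sim1/(\kappa s^2)$. Substituting $s=y/c$ and using dominated convergence, we obtain
\[
J_r(c)\to\int_0^\infty\Big(1-\sqrt{\big(1-2/(\kappa y^2)\big)_+}\Big)\dd y=\frac\pi2\sqrt{\frac2\kappa}.
\]
This is the announced value of $\rho$.\qed

\subsection{Proof of Theorem \ref{thm:speed}}

Fix a sequence $\delta_n\to0$, and put $V_n=\log_+X_{T-\delta_n}(O)/\Lambda(\delta_n)$. The symbol $o_\P(1)$ denotes a term that tends to $0$ in probability on the event considered.

We first bound the total mass. Take $\theta_{n,0}$ equal to the constant $m_n=a(\delta_n)^{-2}$. Then $\theta_n\equiv m_n$ and
\[
I_n(t,\omega)=\int_0^{m_n}\big[a(\delta_n+y)-a(\delta_n+t+y)\big]\dd y\to0 .
\]
By Lemma \ref{lem:transfer}, $g_nZ_{T-\delta_n}\to0$ in probability on $\{T<\infty\}$. For large $n$ we have $g_n\ge m_nu'(\delta_n)\ge m_nu(\delta_n)$. So \eqref{asymp} gives
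\begin{equation}\label{total}
V_n\le1+o_\P(1)\quad\text{on }\{T<\infty\}.
\end{equation}

From now on, fix $y\in(0,1)$ and take $m_n=k\delta_n$, where $k=1/y-1$. Then $g_n=\Gamma(\delta_n/y)-\Gamma(\delta_n)$, and by \eqref{asymp}
\begin{equation}\label{logg}
\log(1/g_n)\sim y^{1/(\gamma-1)}\Lambda(\delta_n).
\end{equation}

\subsubsection{Case 1: $1<\gamma<2$}

Here $s^2a(s)\to\infty$. Take $\vartheta_n(s)=m_n-s$ on $[0,m_n/2]$. Its length is $\frac12m_n\sqrt{2a(\delta_n/y)}\to\infty$. Moreover $y_n=s_n$, and the integral in \eqref{gain} is at least $\frac12m_na(\delta_n/y)\to\infty$. So Lemma \ref{lem:in} applies for every $R$, and $V_n\ge y^{1/(\gamma-1)}-o_\P(1)$ on $\{T<\infty\}$. Letting $y\uparrow1$ and using \eqref{total} proves the first assertion.

\subsubsection{Case 2: $\gamma=2$}

Here $a(s)\sim1/(c_0s^2)$. Put
\[
R(y):=\sqrt{2/c_0}\,\arccos\sqrt y=\frac{2\rho}\pi\arccos\sqrt y .
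\]

For the lower bound, fix $S>0$ and take $\vartheta_n(s)=m_n/(1+s/\delta_n)$ on $[0,S\delta_n]$. Then
\[
\cL_{\delta_n}(\vartheta_n)\to\sqrt{2/c_0}\int_0^S\frac{\sqrt k}{(1+s)^2+k}\,\dd s .
\]
As $S\to\infty$, this limit increases to $\sqrt{2/c_0}\arctan\sqrt k=R(y)$. Both $s_n$ and $y_n$ are of order $\delta_n$, and the integral in \eqref{gain} is of order $1/\delta_n$. Lemma \ref{lem:in} and \eqref{logg} give
\begin{equation}\label{low}
V_n\ge y-o_\P(1)\quad\text{on }\{T<\infty,\ \dist(\zeta,O)<R(y)\}.
\end{equation}

For the upper bound, let $\vartheta:[0,r]\to[0,m_n]$ be any descent. Put $z_0=\delta_n/y$ and $z(s)=\delta_n+\vartheta(s)\in[yz_0,z_0]$. Consider
\[
Q(s,z)=\frac{s(z_0-z)}{z_0(s+z)}\in[0,1-y].
\]
Its derivatives are
\[
\partial_sQ=\frac{z(z_0-z)}{z_0(s+z)^2},\qquad-\partial_zQ=\frac{s(s+z_0)}{z_0(s+z)^2},
\]
and their product equals $Q(1-Q)/(s+z)^2$. Hence, along the curve,
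\[
\frac{\dd}{\dd s}Q(s,z(s))\ge2\sqrt{Q(1-Q)}\;\frac{\sqrt{|z'(s)|}}{s+z(s)} .
\]
On the initial interval where $Q$ vanishes, $z$ is constant. Integrating the derivative of $\arcsin\sqrt Q$ over the rest, we obtain
\[
\int_0^r\frac{\sqrt{|z'(s)|}}{s+z(s)}\,\dd s\le\arcsin\sqrt{1-y}=\arccos\sqrt y .
\]
Given $\varepsilon>0$, it follows that $\cL_{\delta_n}(\vartheta)\le(1+\varepsilon)R(y)$ for all such descents, once $r$ is small and $n$ is large. Lemma \ref{lem:out} and \eqref{logg} give
\begin{equation}\label{up}
V_n\le y+o_\P(1)\quad\text{on }\{T<\infty,\ \dist(\zeta,O)>R(y)\}.
\end{equation}

The function $R$ is a decreasing bijection from $(0,1)$ onto $(0,\rho)$, with inverse $x\mapsto\cos^2(\pi x/(2\rho))$. Combining \eqref{low} and \eqref{up} for rational $y$ with \eqref{total} and $V_n\ge0$ proves the second assertion.\qed

\appendix
\section{Appendix}

It remains to construct the two barriers.

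\begin{proof}[\bf Proof of Lemma \ref{lem:lower}]
Choose $e\in\R^d$ with $|e|\le1$ such that $z_0:=x-\cL_\delta(\vartheta)e$ lies in $\bar B(x_0,\eta)$. Set
\[
\xi(s)=e\int_0^s\sqrt{2a(\delta+t+\vartheta(t))|\vartheta'(t)|}\,\dd t,\qquad w(s,z)=\vartheta(s)-\theta(s,z+\xi(s)).
\]
On $\{w>0\}$ we have $a(\delta+s+\theta)\ge a(\delta+s+\vartheta)>0$. There, by \eqref{theta},
\[
\partial_sw-\tfrac12\Delta w=\vartheta'-\tfrac12a(\delta+s+\theta)|\nabla\theta|^2-\xi'\cdot\nabla\theta\le\vartheta'+\frac{|\xi'|^2}{2a(\delta+s+\theta)}\le0 .
\]
Let $w_0=w(0,\cdot)_+$, which is at most $\vartheta(0)$ and vanishes on $B(x_0,2\eta)$. The maximum principle, applied to $w(s,\cdot)-P_sw_0$, gives
\[
\vartheta(r)-\theta(r,x)=w(r,z_0)\le P_rw_0(z_0)\le\vartheta(0)\,\mathbf P_0(|W_r|\ge\eta).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:upper}]
We may assume that $H=\{x_1\le0\}$. We build a supersolution of \eqref{theta} by prescribing the position $\Xi(s,y)$ of its level $y$ at time $s$. The main term is a smoothed value function. That convolution preserves a convex differential inequality is a standard device for Hamilton--Jacobi equations; see Lions \cite{Lions}.

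\medskip
\noindent\textit{Step 1: the value function.} For $s\in(0,r]$ and $y\in(0,m]$, let $D_0(s,y)$ be the supremum of $\cL_\delta(\vartheta)$ over descents $\vartheta:[0,s]\to[0,m]$ with $\vartheta(s)=y$. Extending descents by a constant shows that $0\le D_0\le R$. Appending a straight segment shows that, for $s<s'$ and $y'\le y$,
\begin{equation}\label{dpp}
D_0(s',y')\ge D_0(s,y)+\sqrt{2a(\delta+s'+y)(s'-s)(y-y')} .
\end{equation}
In particular $D_0$ is monotone, hence Lebesgue measurable.

Choose $\varepsilon\in(0,1)$ with $R\le(1-\varepsilon)R'$, and a smooth probability density $\chi$ with compact support in $(1-\varepsilon,1)$. Define
\[
D(s,y)=\frac1{1-\varepsilon}\iint D_0(\xi s,\xi'y)\chi(\xi)\chi(\xi')\,\dd\xi\,\dd\xi' .
\]
Then $0\le D\le R'$. Taking $\xi s$ and $\xi'y$ as variables of integration shows that $D$ is smooth and that $|\partial_y^2D|\le C/y^2$. Here $C\ge2$ depends only on $R$ and $R'$.

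For $q>0$ and small $h>0$, \eqref{dpp} and $\sqrt{\xi\xi'}\ge1-\varepsilon$ give
\[
D(s+h,y-qh)-D(s,y)\ge h\sqrt{2q\,a(\delta+s+h+y)} .
\]
Hence, for $s<r$, we have $\partial_sD-q\,\partial_yD\ge\sqrt{2q\,a(\delta+s+y)}$ for all $q>0$. Taking $q$ small and then large shows that $\partial_sD>0$ and $\partial_yD<0$. The choice $q=\partial_sD/|\partial_yD|$ yields
\begin{equation}\label{eik}
2\,\partial_sD\,|\partial_yD|\ge a(\delta+s+y).
\end{equation}

\noindent\textit{Step 2: absorbing the Laplacian.} Put
\[
\Xi(s,y)=D(s,y)+Cs^{1/3}\log(1/y).
\]
Since $s<1$ and $\log(1/y)\ge1$, we have
\begin{gather*}
\partial_s\Xi\ge\partial_sD+\frac{C}{3s^{2/3}},\qquad\partial_y^2\Xi\le\frac{2C}{y^2},\\
-\partial_y\Xi\ge\max\Big\{|\partial_yD|,\frac{Cs^{1/3}}y\Big\}.
\end{gather*}
Together with \eqref{eik} and $1/C\le C/3$, these bounds give
\begin{equation}\label{Xi}
\partial_s\Xi\ge\frac{a(\delta+s+y)}{2|\partial_y\Xi|}+\frac{\partial_y^2\Xi}{2(\partial_y\Xi)^2}.
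\end{equation}

The function $\Xi(s,\cdot)$ is strictly decreasing and tends to infinity at $0$. Define $\bar\theta(s,z)\in(0,m]$ by $\Xi(s,\bar\theta(s,z))=z$ when $z>\Xi(s,m)$, and by $\bar\theta(s,z)=m$ otherwise. It is continuous, and it is smooth on $\{\bar\theta<m\}$. There
\[
\partial_s\bar\theta=\frac{\partial_s\Xi}{|\partial_y\Xi|},\qquad|\partial_z\bar\theta|=\frac1{|\partial_y\Xi|},\qquad\partial_z^2\bar\theta=\frac{\partial_y^2\Xi}{|\partial_y\Xi|^3}.
\]
So \eqref{Xi} says exactly that $\partial_s\bar\theta\ge\frac12\partial_z^2\bar\theta+\frac12a(\delta+s+\bar\theta)(\partial_z\bar\theta)^2$ on this set.

\medskip
\noindent\textit{Step 3: comparison.} Let $v=u(\delta+s+\theta)$, $\bar v(s,x)=u(\delta+s+\bar\theta(s,x_1))$ and $w=v-\bar v$. On $\{w>0\}$ we have $\bar\theta<\theta\le m$, so $\bar v$ is a smooth supersolution of \eqref{pde} there. By convexity of $\psi$,
\[
\partial_sw-\tfrac12\Delta w\le\psi(\bar v)-\psi(v)\le a(\delta)\,w\quad\text{on }\{w>0\}.
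\]
On $H$ we have $\bar\theta=m$, hence $w\le0$. Outside $H$, $\theta(s,\cdot)\to0$ uniformly as $s\to0$. Thus $w_+(s,\cdot)\to0$ uniformly, and the maximum principle gives $\theta(s,x)\le\bar\theta(s,x_1)$ for $s<r$. Finally,
\[
x_1\le\Xi\big(s,\bar\theta(s,x_1)\big)\le R'+Cs^{1/3}\log\big(1/\bar\theta(s,x_1)\big).
\]
This is the stated bound for $x_1>0$, and the bound is trivial on $H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} J. Aguirre and M. Escobedo. A Cauchy problem for $u_t-\Delta u=u^p$ with $0<p<1$. Asymptotic behaviour of solutions. \textit{Ann. Fac. Sci. Toulouse Math.} 8 (1986/87), 175--203.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \textit{Regular Variation}. Cambridge University Press, 1987.

\bibitem{DK} P. Donnelly and T. G. Kurtz. Particle representations for measure-valued population models. \textit{Ann. Probab.} 27 (1999), 166--205.

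\bibitem{ES} L. C. Evans and P. E. Souganidis. A PDE approach to geometric optics for certain semilinear parabolic equations. \textit{Indiana Univ. Math. J.} 38 (1989), 141--172.

\bibitem{Freidlin} M. Freidlin. Limit theorems for large deviations and reaction-diffusion equations. \textit{Ann. Probab.} 13 (1985), 639--675.

\bibitem{GV} V. A. Galaktionov and J. L. V\'azquez. Regional blow up in a semilinear heat equation with convergence to a Hamilton--Jacobi equation. \textit{SIAM J. Math. Anal.} 24 (1993), 1254--1276.

\bibitem{Grey} D. R. Grey. Asymptotic behaviour of continuous time, continuous state-space branching processes. \textit{J. Appl. Probab.} 11 (1974), 669--677.

\bibitem{HJP} S. C. Harris, S. G. G. Johnston and J. C. Pardo. Behaviour near explosion in continuous-time Galton--Watson trees. arXiv:2610.01810, 2026.

\bibitem{Harris} T. E. Harris. \textit{The Theory of Branching Processes}. Springer, 1963.

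\bibitem{INW} N. Ikeda, M. Nagasawa and S. Watanabe. Branching Markov processes I--III. \textit{J. Math. Kyoto Univ.} 8 (1968) and 9 (1969).

\bibitem{Labbe} C. Labb\'e. Genealogy of flows of continuous-state branching processes via flows of partitions and the Eve property. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014), 732--769.

\bibitem{Lacey} A. A. Lacey. Global blow-up of a nonlinear heat equation. \textit{Proc. Roy. Soc. Edinburgh Sect. A} 104 (1986), 161--167.

\bibitem{LFZ} B. Li, C. Foucart and X. Zhou. Behaviors near explosion of nonlinear CSBPs with regularly varying mechanisms. arXiv preprint, 2024.

\bibitem{Lions} P.-L. Lions. \textit{Generalized Solutions of Hamilton--Jacobi Equations}. Pitman, 1982.

\bibitem{MM} R. Mamin and L. Mytnik. Absolute continuity of the super-Brownian motion with infinite mean. arXiv:2012.09040, 2020.

\bibitem{Savits} T. H. Savits. The explosion problem for branching Markov process. \textit{Osaka J. Math.} 6 (1969), 375--395.

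\bibitem{Tribe} R. Tribe. The behavior of superprocesses near extinction. \textit{Ann. Probab.} 20 (1992), 286--311.

\bibitem{Watanabe} S. Watanabe. A limit theorem of branching processes and continuous state branching processes. \textit{J. Math. Kyoto Univ.} 8 (1968), 141--167.

\bibitem{ZZ} W. Zhang and X. Zhou. Right realizations of non-local superprocesses with possible explosion. arXiv:2612.48443, 2026.

\end{thebibliography}
\end{document}
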